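# First-Order Methods for Market Equilibrium without Hoffman Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Kroer showed that projected gradient converges linearly on convex programs for Fisher market equilibria. Their rates involve Hoffman constants, which are unbounded even over markets with two buyers and two items. For linear and quasi-linear utilities, we remove these constants without changing the algorithm or adding assumptions. The rate depends only on the stepsize, the size of the market and the smallest price. Near-ties among a buyer's options cause only an additive delay. Examples show that the rate is optimal up to a constant, that the delay is optimal up to a logarithm, and that the Hoffman constant cannot be removed for Leontief utilities. We then show that the prices of Proportional Response dynamics converge in KL divergence at rate $\tilde O(1/t^2)$, improving the known $O(1/t)$. This bound holds for the last iterate and is uniform over all valuations and budgets. Finally, we determine the markets in which Proportional Response converges linearly.

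## 1 Introduction

In a Fisher market, buyers spend fixed budgets on divisible items, and prices are set so that demand equals supply. The model underlies mechanisms for fair division and for budget management in ad auctions. These markets can be very large, which favors methods that only take simple passes over the data. Gao and Kroer [10] proved that projected gradient (PG) converges linearly for linear, quasi-linear (QL) and Leontief utilities. They also extended Proportional Response dynamics (PR), with its $O(1/t)$ guarantee, to QL utilities. In this paper we determine how fast these two methods converge.

**Market equilibrium.** There are $n$ buyers with budgets $B_i>0$ and $m$ items in unit supply. The valuation matrix $v\ge0$ has no zero row or column. Buyer $i$ has utility $\langle v_i,x_i\rangle$ in a linear market and $\sum_j(v_{ij}-p_j)x_{ij}$ in a QL market. At equilibrium, every buyer receives an optimal affordable bundle and every item is sold. The equilibrium prices $p^*$ are unique and positive [10]. We scale budgets and valuations together so that $\|B\|_1=1$.

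In a QL market we regard unspent money as an item $0$, with $v_{i0}=1$ and price always $1$. Let $E=\{(i,j):v_{ij}>0\}$, and let
$$\mathcal B=\Big\{b\in\mathbb R_+^E:\ \sum\nolimits_jb_{ij}=B_i\ \ \forall i\Big\}$$
be the set of bids. Bids induce prices $p(b)\in\mathbb R^m$, where $p_j(b)=\sum_ib_{ij}$. Define
$$\beta_i=\min_j\frac{p_j^*}{v_{ij}},\qquad r_{ij}=\log\frac{p_j^*}{\beta_iv_{ij}}\ge0 .$$
We call $r_{ij}$ the *slack* of the pair $(i,j)$, and we call the pair *tight* if $r_{ij}=0$. The *equilibrium bids* are the $b\in\mathcal B$ that are supported on tight pairs and satisfy $p(b)=p^*$. Our bounds use
$$k=\min\{n,m+1\},\qquad \Delta=\min\big(\{1\}\cup\{r_{ij}:r_{ij}>0\}\big).$$
Thus $\Delta$ is the bang-per-buck gap of [5], capped at $1$.

**First-order methods.** The bounds of [10] for PG are proportional to $H^2\log(1/\epsilon)$, where $H$ is a Hoffman constant. Linear convergence has since been proved for block-coordinate methods [17] and a primal-dual method [14], again with instance-dependent error bound constants. Chen, Jiang and So [5] give an accelerated price adjustment method with dual objective gap $\tilde O(1/t^2)$, which certifies a price error of $\tilde O(1/t)$. They also recover exact prices from prices with error of order $\Delta$.

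PR was analyzed by Zhang [20] and by Birnbaum, Devanur and Xiao [4]; see also [7]. For linear and QL markets, the known bound on the KL divergence of its prices is $O(\log(m+1)/t)$ [4, 10]. This gives price error $\epsilon$ after order $1/\epsilon^2$ iterations. Combinatorial and interior-point algorithms [6, 18] have no polynomial dependence on $1/\Delta$ or $1/\epsilon$, but they are much more involved.

Several of our ideas have precedents. Convergence in two phases, the first of which identifies a face, appears in [11] for Frank–Wolfe and in [15] for optimal transport. We view PR as Sinkhorn's algorithm with a changing kernel. Such schemes are studied in [8], and $O(1/t^2)$ bounds for the marginals under a fixed kernel are proved in [12]. A dichotomy like Theorem 6 is known for the Arimoto–Blahut algorithm [16].

**Summary of contributions.** We show that PG with effective stepsize $\bar\gamma$ reaches objective gap $\epsilon$ in
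$$O\Big(\frac{\log 2k}{\bar\gamma\Delta}+\frac{k}{\bar\gamma}\log\frac1{\bar\gamma\epsilon}\Big)$$
iterations in every linear or QL market (Theorems 2 and 3). This replaces the bounds of Theorems 5 and 6 of [10], whose Hoffman constants can make them as large as $\Delta^{-2}\log(1/\epsilon)$. One might hope to drop the first term altogether. This is false for any bounded stepsizes, and the second term is needed as well (Proposition 1).

For prices we obtain bounds that do not involve $\Delta$. On the bid program, the price error is $O(1/t)$ for PG and $O(1/t^2)$ after acceleration (Theorem 4). For PR it is $\tilde O(k^{5/3}/t)$ at the last iterate and $\tilde O(k/t)$ after averaging (Theorem 5). The bounds for PR depend on neither valuations nor budgets, and there is a lower bound of order $k/t$ (Proposition 2). Finally, PR converges linearly exactly when strict complementarity holds (Theorem 6). Proofs are in the Appendix.

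**Notation.** Unsubscripted norms are Euclidean, and $\Pi_{\mathcal X}$ is the projection onto $\mathcal X$. We write $D(p\|q)=\sum_j\big(p_j\log(p_j/q_j)-p_j+q_j\big)$ for vectors and for matrices. The $O(\cdot)$ in our formal statements and proofs hides only absolute constants.

## 2 Linear convergence of first-order methods

Let $f$ be convex with an $L_f$-Lipschitz gradient on a compact convex set $\mathcal X$. Write $g(x)=f(x)-\min_{\mathcal X}f$, and let $d(x)$ be the distance from $x$ to the set of minimizers. PG starts at $x^0\in\mathcal X$ and sets $x^{t+1}=\Pi_{\mathcal X}(x^t-\gamma_t\nabla f(x^t))$. We call the stepsizes *$\gamma$-admissible* if $\gamma_t\ge\gamma$ and
$$f(x^{t+1})\le f(x^t)+\langle\nabla f(x^t),x^{t+1}-x^t\rangle+\frac1{2\gamma_t}\|x^{t+1}-x^t\|^2 .$$
Any constant stepsize $\gamma\le1/L_f$ is admissible. So are the stepsizes produced by the linesearch of [10], with the lower bound $\gamma$ of their Theorem 4.

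Quadratic growth describes all of $\mathcal X$ by one constant. We use a finer error bound, with a scale $\omega>0$: for all $x\in\mathcal X$,
$$\omega^2d(x)^2\le\min\{2,\ 2\eta,\ 3k\eta^2\},\qquad\text{where }\ \eta=2\sqrt{g(x)}+\frac{3g(x)}{\Delta}.\tag{1}$$
The term containing $\Delta$ is of higher order near the optimum, so it does not affect the rate.

**Theorem 1.** *Assume (1), and let the stepsizes be $\gamma$-admissible. Set $\bar\gamma=\min\{1,\gamma\omega^2\}$ and $t_0=12(3+\log2k)/(\bar\gamma\Delta)$. Then, for all $t$,*
$$d(x^t)^2\le\Big(1+\frac{\bar\gamma}{24k}\Big)^{t_0-t}d(x^0)^2,\qquad g(x^{t+1})\le\frac1{\bar\gamma}\Big(1+\frac{\bar\gamma}{24k}\Big)^{t_0-t}.\tag{2}$$

## 3 Linear utilities

Following [10], we write the Eisenberg–Gale program [9] as
$$\min\ f(x)=\sum_i\tilde h_i(\langle v_i,x_i\rangle)\quad\text{s.t.}\quad x\ge0,\ \ \sum_ix_{ij}=1\ \ \forall j.\tag{3}$$
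Here $\tilde h_i(u)=-B_i\log u$ for $u\ge\underline u_i=B_i\|v_i\|_1$. Below $\underline u_i$, the function is continued by its second-order Taylor polynomial. The equilibrium utilities $u_i^*=B_i/\beta_i$ satisfy $u_i^*\ge\underline u_i$ [10, Lemma 1].

**Theorem 2.** *In every linear market, (3) satisfies (1) with $\omega=\min_jp_j^*$. Hence PG with $\gamma$-admissible stepsizes satisfies (2) with $\bar\gamma=\min\{1,\gamma\omega^2\}$.*

**Remark.** The constants can be bounded from the data. If we normalize $\|v_i\|_1=1$, then the constant stepsize of [10] is at least $\min_iB_i$, and $p_j^*\ge\max_iB_iv_{ij}$. So the rate is insensitive to near-ties among the valuations, whereas the Hoffman constant is not.

## 4 Quasi-linear utilities

The QL-Shmyrev program of [10] is
$$\min_{b\in\mathcal B}\ \varphi(b)=-\sum_{(i,j)\in E,\,j\ge1}(1+\log v_{ij})b_{ij}+\sum_{j\ge1}p_j(b)\log p_j(b).\tag{4}$$
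Without item $0$, this is Shmyrev's program for linear utilities [19]. The results of this section therefore cover both classes.

To apply PG, fix lower bounds $0<\underline p_j\le p_j^*$, such as those in [10, Lemma 2]. Continue $p\log p$ below $\underline p_j$ by its second-order Taylor polynomial, and call the resulting objective $\tilde\varphi$. (Doing the same above an upper bound on $p_j^*$ changes nothing below.) We may take $L_f=n/\min_j\underline p_j$.

**Theorem 3.** *In every linear or QL market, both $\varphi$ and $\tilde\varphi$ satisfy (1) on $\mathcal B$ with $\omega=1$. Hence PG on $\tilde\varphi$ with $\gamma$-admissible stepsizes satisfies (2) with $\bar\gamma=\min\{1,\gamma\}$.*

Apart from constants and the factor $\log 2k$, neither the delay nor the rate can be improved.

**Proposition 1.**

*(i) For each $\Delta\in(0,1]$ there is a $2\times2$ market with gap $\Delta$ and a starting point such that PG does not halve the distance to the optimum while $\sum_{s<t}\gamma_s<1/(4\Delta)$. This holds for both (3) and (4).*

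*(ii) For each $k\ge2$ there is a market with $\Delta=1$ in which the following holds. If PG on $\tilde\varphi$ with constant stepsize $\gamma$ satisfies $d(b^t)\le C\theta^td(b^0)$ for all $t$ and all $b^0$ near the optimum, then $\theta\ge1-5\gamma/k$.*

**Remark.** As printed, Theorems 3 and 6 of [10] use the Hoffman constant of the map $b\mapsto p(b)$, which does not depend on $v$. Their other constants stay bounded as $\Delta\to0$ in example (i), so that example contradicts the printed statements. One must use the Hoffman constant of this map together with the linear term of the objective, as in the lemma of [3] on which they rely. With this correction, the Hoffman constants for both (3) and (4) are $\Omega(1/\Delta)$ in example (i).

**Convergence of prices.** The delay concerns bids. Prices are controlled linearly by the length of a gradient step, whatever the value of $\Delta$.

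**Theorem 4.** *Let $\gamma\le1/L_f$, let $b\in\mathbb R^E$, and let $b^+=\Pi_{\mathcal B}(b-\gamma\nabla\tilde\varphi(b))$. Then*
$$\|p(b^+)-p^*\|_1\le8\sqrt k\,\|b^+-b\|/\gamma.\tag{5}$$
*Consequently, PG with constant stepsize $\gamma$ satisfies $\|p(b^{t+1})-p^*\|_1\le23\sqrt k/(\gamma t)$ for all $t\ge1$.*

Lee, Park and Ryu [13] show that $t$ steps of FISTA followed by $t$ steps of FISTA-G, with stepsize $\gamma=1/L_f$, produce a point with $\|b^+-b\|=O(d(b^0)/t^2)$. By (5), its price error is $O(\sqrt kL_f/t^2)$. In its dependence on $t$, this is quadratically better than the price error certified in [5].

**Proportional Response dynamics.** Let $p^t=p(b^t)$ and $p_0^t=1$. PR updates the bids by
$$b_{ij}^{t+1}=B_i\,\frac{v_{ij}b_{ij}^t/p_j^t}{\sum_lv_{il}b_{il}^t/p_l^t}.$$
We assume that $b^0\in\mathcal B$ satisfies $b^0_{ij}\ge B_i/(m+1)$ on $E$, which includes the uniform start of [10]. Their Theorem 7 gives $D(p^t\|p^*)\le\log(m+1)/t$. We improve this as follows.

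**Theorem 5.** *Let $T\ge1$ and $\Lambda=1+\log((m+1)T)$. In every linear or QL market, PR satisfies*
$$\sum_{t=1}^Tt\,D(p^t\|p^*)\le710\,k^2\Lambda^3\qquad\text{and}\qquad D(p^T\|p^*)=O\Big(\frac{(k\Lambda)^{10/3}}{T^2}\Big).$$
*In particular, $\|p^T-p^*\|_1=O((k\Lambda)^{5/3}/T)$, and the mean of $p^t$ over $T/2<t\le T$ has $\ell_1$ error $O(k\Lambda^{3/2}/T)$.*

The usual analysis compares the bids with equilibrium bids. It cannot give such a bound, since near-ties can keep order $1/t$ of the objective gap on non-tight pairs at time $t$. We instead compare with an entropic transport plan that has the equilibrium prices and the same temperature as the iterate. This plan pays almost the same slack, so the two costs cancel.

**Proposition 2.** *For each even $k$ there is a linear market in which PR satisfies $\sum_{t<T}\|p^t-p^*\|_1\ge(k/32)\log T$ for all large $T$.*

So the price error is not $o(k/t)$. By Cauchy–Schwarz and (6) below, the first bound of Theorem 5 is optimal up to a factor $\Lambda^2$. The order $1/t$ also occurs for QL utilities: with one buyer, one item and $B=v=1$, the price error is exactly $1/(t+2)$.

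Call a market *strictly complementary* if some equilibrium has positive bids on all tight pairs.

**Theorem 6.** *If the market is strictly complementary, then the objective gap and the prices of PR converge linearly. Otherwise, $\sum_t\|p^t-p^*\|_1=\infty$.*

## 5 Leontief utilities

For Leontief utilities, [10] applies PG to $-\sum_iB_i\log\langle a_i,p\rangle$ over the simplex. Here the dependence on $H^2$ cannot be improved.

Take $B=(\frac12,\frac12)$, $a_1=(1,1-\zeta)$ and $a_2=(1-\zeta,1)$, with $0<\zeta\le\frac12$. The Hoffman constant is $1/\zeta$, and the other constants in [10, Theorem 8] are $\Theta(1)$. At $p=(\frac12+y,\frac12-y)$ the objective equals
$$-\tfrac12\log\big((1-\zeta/2)^2-\zeta^2y^2\big).$$
For $y\ge0$, its derivative in $y$ is at most $2\zeta^2y$. PG with stepsize $\gamma\le\zeta^{-2}$ therefore gives $y_{t+1}\ge(1-\gamma\zeta^2)y_t$. Both equilibrium prices are positive, so this slowness persists arbitrarily close to the optimum.

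## 6 Conclusions

For linear and QL markets, PG converges at a linear rate free of Hoffman constants, after a delay that bounded stepsizes cannot avoid. PR reaches price error $\epsilon$ in $\tilde O(k^{5/3}/\epsilon)$ iterations, uniformly over valuations and budgets. Our bounds for PR leave two gaps: the logarithmic factors, and the exponent of $k$ for the last iterate, which lies between $1$ and $5/3$.

## References

[1] R. Ahuja, T. Magnanti, J. Orlin. *Network Flows*. Prentice Hall, 1993.

[2] A. Beck. *First-Order Methods in Optimization*. SIAM, 2017.

[3] A. Beck, S. Shtern. Linearly convergent away-step conditional gradient for non-strongly convex functions. *Math. Program.*, 2017.

[4] B. Birnbaum, N. Devanur, L. Xiao. Distributed algorithms via gradient descent for Fisher markets. *EC*, 2011.

[5] H. Chen, C. Jiang, A. M.-C. So. Accelerated price adjustment for Fisher markets with exact recovery of competitive equilibrium. arXiv:2510.07759.

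[6] L. Chen, R. Kyng, Y. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. arXiv:2203.00671.

[7] Y. K. Cheung, R. Cole, Y. Tao. Dynamics of distributed updating in Fisher markets. *EC*, 2018.

[8] L. Chizat. Annealed Sinkhorn for optimal transport: convergence, regularization path and debiasing. Preprint, 2024.

[9] E. Eisenberg, D. Gale. Consensus of subjective probabilities: the pari-mutuel method. *Ann. Math. Statist.*, 1959.

[10] Y. Gao, C. Kroer. First-order methods for large-scale market equilibrium computation. *NeurIPS*, 2020. arXiv:2006.06747.

[11] D. Garber. Revisiting Frank–Wolfe for polytopes: strict complementarity and sparsity. *NeurIPS*, 2020.

[12] P. Ghosal, M. Nutz. On the convergence rate of Sinkhorn's algorithm. Preprint, 2022.

[13] J. Lee, C. Park, E. Ryu. A geometric structure of acceleration and its role in making gradients small fast. *NeurIPS*, 2021.

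[14] H. Liu, Y. Huang, H. Li, D. Ge, Y. Ye. PDHCG: a scalable first-order method for large-scale competitive market equilibrium computation. arXiv:2506.06258.

[15] H. Lu, J. Yang. PDOT: a practical primal-dual algorithm and a GPU-based solver for optimal transport. arXiv:2407.19689.

[16] K. Nakagawa, Y. Takei, S. Hara, K. Watabe. Analysis of the convergence speed of the Arimoto–Blahut algorithm by the second-order recurrence formula. *IEEE Trans. Inf. Theory*, 2021.

[17] T. Nan, Y. Gao, C. Kroer. Fast and interpretable dynamics for Fisher markets via block-coordinate updates. arXiv:2303.00506.

[18] J. Orlin. Improved algorithms for computing Fisher's market clearing prices. *STOC*, 2010.

[19] V. Shmyrev. An algorithm for finding equilibrium in the linear exchange model with fixed budgets. *J. Appl. Ind. Math.*, 2009.

[20] L. Zhang. Proportional response dynamics in the Fisher market. *Theoret. Comput. Sci.*, 2011.

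## Appendix A. Preliminaries

We view a matrix as a flow on the bipartite graph of buyers and items, with each entry oriented according to its sign. Every flow decomposes into simple paths and cycles that agree with this orientation [1]. The total weight of the paths is half the sum of the absolute row and column sums. Each simple path has at most $2k$ edges.

Fix equilibrium bids $b^*$. For a matrix $b\ge0$, let $\operatorname{err}(b)$ be the sum of the absolute row and column sums of $b-b^*$. Let $\nu(b)$ be the mass of $b$ on non-tight pairs, including pairs outside $E$. If $b\in\mathcal B$, then $\operatorname{err}(b)\le2\|p(b)-p^*\|_1$, where the factor $2$ accounts for item $0$.

**Lemma 1.** *For every $b\ge0$ there is $b'\ge0$ with the row and column sums of $b^*$ such that $b'\le b$ on non-tight pairs and*
$$\|b'-b\|_\infty\le\operatorname{err}(b)/2,\qquad\|b'-b\|_1\le k\operatorname{err}(b).$$

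*Proof.* Decompose $b^*-b$, and add only the paths to $b$. The result lies entrywise between $b$ and $b^*$, and $b^*$ vanishes on non-tight pairs. The paths have total weight $\operatorname{err}(b)/2$, which gives both norm bounds. ∎

**Lemma 2.** *Let $b\ge0$ have total mass $1$, and let $\eta\ge\operatorname{err}(b)/2+\nu(b)$. Then there are equilibrium bids $b^\circ$ with $\|b-b^\circ\|^2\le\min\{2,2\eta,3k\eta^2\}$.*

*Proof.* The restriction of $b$ to tight pairs has $\operatorname{err}\le2\eta$. Applying Lemma 1 to it gives equilibrium bids $b^\circ$. They satisfy
$$\|b-b^\circ\|_\infty\le\min\{1,\eta\},\qquad\|b-b^\circ\|_1\le\min\{2,\,2k\eta+\nu(b)\}.$$
Multiply these two bounds and use $\nu(b)\le\eta$. ∎

Next, $D(p_j\|p_j^*)\ge(p_j-p_j^*)^2/(2\max\{p_j,p_j^*\})$. By Cauchy–Schwarz, for $p=p(b)$ with $b\in\mathcal B$,
$$\|p-p^*\|_1^2\le4D(p\|p^*).\tag{6}$$
Finally, an admissible PG step from $x$ to $x^+$ with stepsize $\gamma$ satisfies [2, Theorem 10.16]
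$$2\gamma\big(f(x^+)-f(y)\big)\le\|x-y\|^2-\|x^+-y\|^2\qquad\forall y\in\mathcal X.\tag{7}$$

### A.1 Proof of Theorem 1

Write $\delta_t=\omega d(x^t)$ and $g_t=g(x^t)$. By (7),
$$\delta_t^2\ge\delta_{t+1}^2+2\bar\gamma g_{t+1}.\tag{8}$$
Call step $t$ *contracting* if $\delta_t^2\ge(1+\bar\gamma/(24k))\delta_{t+1}^2$. At $x^{t+1}$ we have $\eta\le\max\{4\sqrt{g_{t+1}},\,6g_{t+1}/\Delta\}$.

If $\eta\le4\sqrt{g_{t+1}}$, then (1) gives $\delta_{t+1}^2\le48kg_{t+1}$, and the step is contracting. So at every other step $\eta\le6g_{t+1}/\Delta$. With $a=\bar\gamma\Delta/6$, (1) and (8) then give
$$\delta_t^2-\delta_{t+1}^2\ge a\max\{\delta_{t+1}^2,\ \delta_{t+1}/\sqrt k\}.$$

Since $\delta_0^2\le2$, at most $\log(2k)/\log(1+a)\le2\log(2k)/a$ of these steps have $\delta_{t+1}\ge1/\sqrt k$. Each of the rest has $\delta_t<2\delta_{t+1}<2/\sqrt k$, because it is not contracting. Hence
$$\delta_t-\delta_{t+1}\ge\frac{a\,\delta_{t+1}}{\sqrt k\,(\delta_t+\delta_{t+1})}\ge\frac a{3\sqrt k},$$
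and there are at most $6/a$ such steps.

Thus at most $t_0$ steps fail to contract. Since $\delta_t$ never increases, the first bound in (2) follows. The second follows from (8) and $\delta_0^2\le2$. ∎

## Appendix B. Linear utilities

### B.1 Proof of Theorem 2

Let $x$ be feasible. Put $b_{ij}=p_j^*x_{ij}$ and $y_i=\langle v_i,x_i\rangle/u_i^*$, and set $r_{ij}=\infty$ outside $E$. We have $\tilde h_i'(u_i^*)=-\beta_i$ and $\sum_jp_j^*=1$. Therefore
$$g(x)=\sum_iR_i+\sum_{i,j}\big(1-\exp(-r_{ij})\big)b_{ij},$$
where $R_i\ge0$ is the Bregman divergence of $\tilde h_i$ at $\langle v_i,x_i\rangle$ from $u_i^*$. As $1-\exp(-\Delta)\ge\Delta/2$, we get $\nu(b)\le2g(x)/\Delta$.

We claim that $R_i\ge B_i(y_i-1)^2/(2\max\{1,y_i\})$. For $y_i\le1$, this holds because $\tilde h_i''\ge B_i/(u_i^*)^2$ below $u_i^*$. For $y_i\ge1$, it is the inequality $y-1-\log y\ge(y-1)^2/(2y)$. Moreover,
$$\sum_iB_iy_i=\sum_{i,j}\beta_iv_{ij}x_{ij}\le1.$$
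By Cauchy–Schwarz, $\sum_iB_i|y_i-1|\le2\sqrt{g(x)}$.

The column sums of $b$ equal $p^*$, and its row sums satisfy
$$\sum_jb_{ij}-B_i=B_i(y_i-1)+\sum_j\big(1-\exp(-r_{ij})\big)b_{ij}.$$
So $\operatorname{err}(b)\le2\sqrt{g(x)}+\nu(b)$, and Lemma 2 applies with the $\eta$ of (1). The allocation $x^\circ_{ij}=b^\circ_{ij}/p_j^*$ is optimal, and $\omega\|x-x^\circ\|\le\|b-b^\circ\|$. This proves (1). ∎

## Appendix C. QL utilities

### C.1 Proof of Theorem 3

Expanding the definition of $r$ shows that $\langle r,b\rangle+D(p(b)\|p^*)$ differs from $\varphi(b)$ by a constant on $\mathcal B$. This expression is nonnegative and vanishes exactly at equilibrium bids. Hence
$$g(b)=\langle r,b\rangle+D(p(b)\|p^*).\tag{9}$$
For $\tilde\varphi$, the same identity holds with the Bregman divergence of the continued functions in place of $D$. Their second derivatives between $p_j$ and $p_j^*$ are at least $1/\max\{p_j,p_j^*\}$, so (6) also holds for this divergence.

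In both cases $\nu(b)\le g(b)/\Delta$ and $\operatorname{err}(b)\le4\sqrt{g(b)}$. Lemma 2 now gives (1). ∎

### C.2 Proof of Proposition 1

(i) Let $B=(\frac12,\frac12)$, $v_{11}=v_{22}=2$ and $v_{12}=v_{21}=2\exp(-\Delta)$. Then $p^*=(\frac12,\frac12)$, the equilibrium is diagonal, and $r_{12}=r_{21}=\Delta$. In the QL case, $r_{i0}=\log4$.

For (4), start with $b_{ij}=\frac14$ for $j=1,2$ and no unspent money. By symmetry, the prices stay at $p^*$ and $b_{12}=b_{21}=y$. The gradient for buyer 1 on items $(1,2,0)$ is $(-\log4,\ \Delta-\log4,\ 0)$. Each step thus leaves no money unspent and lowers $y$ by $\gamma_t\Delta/2$, until $y=0$. The distance to the optimum is $2y$, so halving it requires $\sum_s\gamma_s\ge1/(4\Delta)$. The objective gap is $2\Delta y$.

For (3), start with $x_{ij}=\frac12$ and write $x_{12}=x_{21}=y$. Both utilities stay at least $\underline u_i\ge1$. The two partial derivatives within a column then differ by at most $\Delta$, so each step lowers $y$ by at most $\gamma_t\Delta/2$.

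In both programs, points at distance $2y$ from the optimum have residual $O(\Delta y)$ in the linear equations that define the optimal set. This gives the bound $H=\Omega(1/\Delta)$ stated in §4.

(ii) Take $m=k+1$ items and $k$ buyers with equal budgets. Buyer $i$ has value $1$ for items $i$ and $i+1$, and value $0$ for the others. Then $p_j^*=1/m$, and the unique equilibrium bids are
$$b_{ii}=\frac{m-i}{mk},\qquad b_{i,i+1}=\frac i{mk}.$$
These are positive, and money has slack $\log m>1$.

Near the optimum, PG therefore stays on the face with no unspent money. Its Jacobian there is $I-\gamma M$, where $M$ is the Hessian restricted to that face. Consider the direction that moves $\sin(\pi i/m)$ of buyer $i$'s bid from item $i+1$ to item $i$. Its Rayleigh quotient for $M$ is $2m\sin^2(\pi/(2m))\le5/k$. So the Jacobian has an eigenvalue at least $1-5\gamma/k$.

Letting $b^0$ tend to the optimum in the assumed bound gives $\|(I-\gamma M)^t\|\le C\theta^t$ for all $t$. The claim follows. ∎

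### C.3 Proof of Theorem 4

Let $e=\|p(b^+)-p^*\|_1$ and $s=\|b^+-b\|$. Lemma 1, applied to $b^+$, gives $b'\in\mathcal B$ with
$$p(b')=p^*,\qquad\langle r,b'\rangle\le\langle r,b^+\rangle,\qquad\|b'-b^+\|\le\sqrt{2k}\,e.$$
By (9) and (6) for $\tilde\varphi$, we have $\tilde\varphi(b^+)-\tilde\varphi(b')\ge e^2/4$. Taking $y=b'$ in (7) gives
$$\gamma e^2/2\le s^2+2\sqrt{2k}\,se .$$
Since $\gamma\le1$, this implies (5).

Now let $s_t=\|b^{t+1}-b^t\|$. The PG map is nonexpansive, so $s_t$ is nonincreasing. By (7), we have $s_t^2\le2\gamma(g_t-g_{t+1})$ and $2\gamma ug_u\le d(b^0)^2\le2$. With $u=\lceil t/2\rceil$, these give $(t-u+1)s_t^2\le2/u$. Hence $s_t\le2\sqrt2/t$, and (5) completes the proof. ∎

## Appendix D. Proportional Response dynamics

Fix $T$ and $\Lambda$ as in Theorem 5, so that $\exp(-\Lambda)\le1/T$. For $b\in\mathcal B$, put $K(b)=D(b\|b^0)=\sum b_{ij}\log(b_{ij}/b^0_{ij})$.

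On $(0,B_i]$, the derivative of $u\log(u/b^0_{ij})$ is at most $\Lambda+(\log(b^0_{ij}/u)-\Lambda)_+$ in absolute value. The second term integrates to $b^0_{ij}\exp(-\Lambda)$. Therefore
$$|K(b)-K(b')|\le\Lambda\|b-b'\|_1+1/T\qquad\forall b,b'\in\mathcal B.\tag{10}$$

### D.1 Entropic transport plans

Let $U(p)=\{b\in\mathcal B:p(b)=p\}$. When $U(p)\ne\emptyset$ and $\tau\ge0$, define
$$J_\tau(p)=\min_{b\in U(p)}\ \tau\langle r,b\rangle+K(b),\qquad\kappa_t(p)=J_{t+1}(p)-J_t(p)\ge0.$$
Let $b(\tau,p)$ be the unique minimizer. For weights $y\ge0$, define
$$\rho(y)=\min_\alpha\sum_{(i,j)\in E}y_{ij}(r_{ij}+\alpha_j-\alpha_i)^2,$$
where $\alpha$ assigns a number to each buyer and each item.

The minimizer $b(\tau,p)$ lies in the relative interior of $U(p)$, since $u\log u$ has infinite slope at $0$. By the implicit function theorem, it is smooth in $\tau$. On its support it has the form
$$b_{ij}=b^0_{ij}\exp(-\tau r_{ij}-\alpha_j+\alpha_i).$$
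Its derivative in $\tau$ is $-b_{ij}(r_{ij}+\dot\alpha_j-\dot\alpha_i)$, and this derivative has zero row and column sums. These are the normal equations for $\rho(b)$. It follows that
$$\partial_\tau J_\tau(p)=\langle r,b(\tau,p)\rangle,\qquad\partial_\tau^2J_\tau(p)=-\rho(b(\tau,p)).\tag{11}$$

**Lemma 3.** *Let $\tau>0$, $b=b(\tau,p)$, $\hat b=b(\tau,p^*)$ and $e=\|p-p^*\|_1$. Then*

*(i) $\|b-\hat b\|_1\le2ke$;*

*(ii) $\tau\langle r,\hat b-b\rangle\le4k\Lambda e+1/T$;*

*(iii) $\tau^2(\rho(\hat b)-\rho(b))\le9k^2\Lambda^2(2ke+1/T)$.*

*Proof.* (i) Suppose the flow $\hat b-b$ contains a directed cycle. Move $b$ and $\hat b$ slightly toward each other along it. Both remain feasible, and the sum of their linear terms is unchanged. By strict convexity, $K(b)+K(\hat b)$ decreases, which contradicts optimality. So $\hat b-b$ is a sum of paths of total weight at most $e$.

(ii) Apply Lemma 1 to $b$. This gives $b'\in U(p^*)$ with $\langle r,b'\rangle\le\langle r,b\rangle$. By (i), $\|b'-\hat b\|_1\le4ke$. Optimality of $\hat b$ gives $\tau\langle r,\hat b-b\rangle\le K(b')-K(\hat b)$. Now use (10).

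(iii) On the support of $\hat b$, let $\ell_{ij}=\log(b^0_{ij}/\hat b_{ij})\ge-\Lambda$. For weights $y$ carried by this support, the form of $\hat b$ gives
$$\tau^2\rho(y)=\min_\alpha\sum y_{ij}(\ell_{ij}+\alpha_j-\alpha_i)^2.$$
Take $y_{ij}=\min\{b_{ij},\hat b_{ij}\}$ where $\ell_{ij}\le\Lambda$, and $y_{ij}=0$ elsewhere. Since $y\le b$, we have $\rho(y)\le\rho(b)$.

We claim that a minimizer $\alpha$ for $y$ can be chosen with all entries in $[0,2k\Lambda]$. Work in one connected component of the support of $y$, and suppose that $k=m+1$; the case $k=n$ is symmetric. Each $\alpha_i$ is a weighted mean of the numbers $\ell_{ij}+\alpha_j$. Eliminating the $\alpha_i$ leaves a nonnegative combination of terms
$$(\ell_{ij}-\ell_{ij'}+\alpha_j-\alpha_{j'})^2,\qquad|\ell_{ij}-\ell_{ij'}|\le2\Lambda.$$
If two consecutive item values $\alpha_j$ differed by more than $2\Lambda$, narrowing that gap would reduce every term that crosses it. So the item values span at most $2(k-1)\Lambda$, and the buyer values lie within $\Lambda$ of that span. Translating each component proves the claim.

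Using this $\alpha$ for $\hat b$ gives
$$\tau^2\rho(\hat b)\le\tau^2\rho(y)+\sum(\hat b_{ij}-y_{ij})(|\ell_{ij}|+2k\Lambda)^2.$$
By (i), the pairs with $\ell_{ij}\le\Lambda$ contribute at most $9k^2\Lambda^2\cdot2ke$. Each other pair contributes
$$b^0_{ij}\exp(-\ell_{ij})(\ell_{ij}+2k\Lambda)^2\le9k^2\Lambda^2b^0_{ij}\exp(-\Lambda),$$
because the left side is decreasing in $\ell_{ij}\ge\Lambda$. Summing proves (iii). ∎

### D.2 One step of PR

Write
$$e_t=\|p^t-p^*\|_1,\qquad D_t=D(p^t\|p^*),\qquad D_t'=D(p^*\|p^t).$$
Let $\lambda_j^t=\log(p_j^t/p_j^*)$, with $\lambda_0^t=0$, and let $\tilde b^t_{ij}=b^t_{ij}\exp(-\lambda_j^t)$. Then $p(\tilde b^t)=p^*$ and $\|\tilde b^t-b^t\|_1=e_t$. The PR update reads
$$b_{ij}^{t+1}=\tilde b_{ij}^t\exp(-r_{ij}-a_i^t),\qquad\text{where }\ B_i\exp(a_i^t)=\sum_j\tilde b^t_{ij}\exp(-r_{ij}).$$
Put $z^t=\sum_{s<t}\lambda^s$ and $w^t=\sum_{s<t}a^s$. Then $b^t_{ij}=b^0_{ij}\exp(-tr_{ij}-z_j^t-w_i^t)$, and so
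$$D(b\|b^t)=t\langle r,b\rangle+K(b)+\langle z^t,p(b)\rangle+\langle w^t,B\rangle\qquad\forall b\in\mathcal B.\tag{12}$$
In particular, $b^t=b(t,p^t)$.

The next iterate $b^{t+1}$ minimizes $\langle r,b\rangle+D(b\|\tilde b^t)$ over $\mathcal B$. The minimum value is
$$F_t=-\langle a^t,B\rangle+\sum_j(p_j^*-p_j^t).$$
The log-sum inequality and (9) give $g(b^{t+1})\le F_t$, and the candidate $b=b^t$ gives $F_t\le g(b^t)$. By (12), any equilibrium bids $b^\circ$ satisfy
$$D(b^\circ\|b^t)-D(b^\circ\|b^{t+1})=F_t+D_t'\ge g(b^{t+1}).\tag{13}$$
Summing recovers the known bound $g(b^t)\le\log(m+1)/t$. We need a sharper estimate of $F_t$.

**Lemma 4.** $D_{t+1}+\kappa_t(p^{t+1})\le F_t\le D_t+\kappa_t(p^t)$.

*Proof.* For $b\in U(p^t)$, (12) gives
$$D(b\|\tilde b^t)=D_t+D(b\|b^t)=D_t+t\langle r,b\rangle+K(b)-J_t(p^t).$$
Taking $b=b(t+1,p^t)$ in the definition of $F_t$ proves the upper bound.

For the lower bound, note that $D(b\|\tilde b^t)-t\langle r,b\rangle-K(b)$ is constant on $U(p^{t+1})$. Compare its values at $b^{t+1}=b(t+1,p^{t+1})$ and at $\bar b=b(t,p^{t+1})$. This gives
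$$F_t=\kappa_t(p^{t+1})+D(\bar b\|\tilde b^t).$$
The last term is at least $D_{t+1}$ by the log-sum inequality. ∎

Define
$$G_t=\min_{b\in U(p^*)}D(b\|b^t),\qquad Q_t=F_t-\kappa_t(p^*).$$
By (12), $G_t=J_t(p^*)+\langle z^t,p^*\rangle+\langle w^t,B\rangle$. Hence
$$G_t-G_{t+1}=Q_t+D_t'.\tag{14}$$

Next, Lemma 4, (11) and Lemma 3(ii) give
$$(t+1)Q_t+\pi_t\ge(t+1)D_{t+1},\tag{15}$$
where $\pi_t=8k\Lambda e_{t+1}+2/T$ for $t\ge1$. For $t=0$, (15) holds with $\pi_0=\Lambda$, since $\kappa_0(p^*)\le K(b^*)\le\Lambda$.

Lemma 4 also gives
$$Q_t-Q_{t-1}\le(\kappa_{t-1}-\kappa_t)(p^*)-(\kappa_{t-1}-\kappa_t)(p^t).$$
By (11), $(\kappa_{t-1}-\kappa_t)(p)=\int_{t-1}^t\int_u^{u+1}\rho(b(\tau,p))\,d\tau\,du$. So Lemma 3(iii) yields
$$Q_t-Q_{t-1}\le\frac{9k^2\Lambda^2(2ke_t+1/T)}{(t-1)^2}\qquad(t\ge2).\tag{16}$$

It remains to bound $\sum_tG_t$. Let $\psi(z)=\int_{-\infty}^z\log(1+\exp u)\,du$, and define
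$$\Psi_t=\sum_{j\ge1}p_j^*\psi(z_j^t)+\sum_iB_i\psi(w_i^t).$$
Then $\Psi_t\ge0$ and $\Psi_0\le2$.

**Lemma 5.** $G_t+\Psi_{t+1}-\Psi_t\le5k\Lambda e_t+D_t'+2/T$.

*Proof.* We omit the superscript $t$. The function $y\mapsto\psi(\log y)$ is concave, because its derivative $\log(1+y)/y$ is decreasing. Thus $\psi(z+\lambda)-\psi(z)\le\psi'(z)(\exp\lambda-1)$. Using $\psi'>0$ and $B_i\exp(a_i)\le\sum_j\tilde b_{ij}$, we get
$$\Psi_{t+1}-\Psi_t\le\sum_{i,j}(b_{ij}-\tilde b_{ij})\big(\psi'(z_j)-\psi'(w_i)\big).$$

Let $\ell_{ij}=\log(b^0_{ij}/b_{ij})\ge-\Lambda$, so that $w_i=-z_j+\ell_{ij}-tr_{ij}$. The function $\psi'$ is increasing and $1$-Lipschitz, and $\psi'(z)=z+\psi'(-z)$. Therefore
$$z_j-(\ell_{ij})_+\le\psi'(z_j)-\psi'(w_i)\le z_j+tr_{ij}+\Lambda.$$
Use the upper bound where $b_{ij}>\tilde b_{ij}$ and the lower bound where $b_{ij}<\tilde b_{ij}$.

In the latter case, $\ell_{ij}=\log(b^0_{ij}/\tilde b_{ij})+|\lambda_j|$. Since $u\log(c/u)\le c$,
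$$(\tilde b_{ij}-b_{ij})(\ell_{ij})_+\le(\tilde b_{ij}-b_{ij})(\Lambda+|\lambda_j|)+b^0_{ij}\exp(-\Lambda).$$
Also, $\sum_{j:\lambda_j<0}p_j^*|\lambda_j|\le D_t'+e_t$. Summing over all pairs gives
$$\Psi_{t+1}-\Psi_t\le\langle z,p-p^*\rangle+t\langle r,(b-\tilde b)_+\rangle+(\Lambda+1)e_t+D_t'+1/T.\tag{17}$$

Now let $\underline b=\min\{b,\tilde b\}$ entrywise. Then $\|b-\underline b\|_1\le e_t$ and $\operatorname{err}(\underline b)\le2e_t$. Lemma 1 gives $b'\in U(p^*)$ with $\langle r,b'\rangle\le\langle r,\underline b\rangle$ and $\|b'-b\|_1\le3ke_t$. By (12) and (10),
$$G_t\le D(b'\|b)\le\langle z,p^*-p\rangle-t\langle r,(b-\tilde b)_+\rangle+3k\Lambda e_t+1/T.$$
Adding this to (17) proves the lemma. ∎

### D.3 Proof of Theorem 5

Let $S=\sum_{t=1}^TtD_t$ and $A=\sum_{t=1}^Te_t$. By (6) and Cauchy–Schwarz, $A\le2\sqrt{\Lambda S}$.

Multiply (14) by $t+1$ and sum over $0\le t<T$. The left side sums to $\sum_{t<T}G_t-TG_T$. Lemma 5 then gives
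$$\sum_{t<T}(t+1)Q_t\le5k\Lambda\sum_{t<T}e_t+4.$$
Using (15) and $e_0\le2$, we obtain
$$S\le\sum_{t<T}\big((t+1)Q_t+\pi_t\big)\le13k\Lambda A+17k\Lambda\le\frac S2+338k^2\Lambda^3+17k\Lambda.\tag{18}$$
Hence $S\le710k^2\Lambda^3$, which is the first bound.

For the last iterate we may assume $T\ge4$. Set $\mu=k^{-4/3}\Lambda^{-1/3}$ and $h=\lceil\mu T/4\rceil\le T/2$. By (15), the summands in (18) are nonnegative, and their sum is $O(k^2\Lambda^3)$. So some $s\in\{T-h,\dots,T-1\}$ satisfies
$$Q_s=O\Big(\frac{k^2\Lambda^3}{\mu T^2}\Big).$$
There are at most $\mu T$ indices $t$ with $s<t<T$, and all of them exceed $T/2$. By (6) and Cauchy–Schwarz, the sum of $e_t$ over these indices is at most $\sqrt{8\mu S}$. Summing (16) over them gives
$$T^2Q_{T-1}\le O\big(k^2\Lambda^3/\mu+k^4\Lambda^{7/2}\sqrt\mu+k^2\Lambda^2\big)=O\big((k\Lambda)^{10/3}\big).$$
Finally, (15) and (6) give
$$T^2D_T\le T^2Q_{T-1}+16k\Lambda\,T\sqrt{D_T}+2.$$
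Hence $T^2D_T=O((k\Lambda)^{10/3})$. The two $\ell_1$ bounds follow from (6) and convexity. ∎

### D.4 Proof of Proposition 2

Take $k$ buyers with budgets $1/k$, and $k$ items. Buyer $i<k$ has value $1$ for items $i$ and $i+1$, and buyer $k$ values only item $k$. Initially, each buyer splits the budget equally among the items they value. Then $p_j^*=1/k$, and every pair in $E$ is tight.

Since $r=0$, the number $\exp(-a_i^t)$ is a weighted harmonic mean of the $\exp(\lambda_j^t)$. In turn, $\exp(\lambda_j^{t+1})$ is a weighted mean of the $\exp(-a_i^t)$. So the smallest price never decreases, and $p_j^t\ge1/(2k)$. Consequently $|\lambda_j^t|\le2k|p_j^t-p_j^*|$, and
$$\|z^T\|_1\le2k\sum_{t<T}e_t .$$

On the other hand, for $l<k$,
$$b^T_{l,l+1}=\sum_{j\le l}(p_j^*-p_j^T)\le e_T\le2\sqrt{\log(k+1)/T}.$$
For large $T$, it follows that $z^T_{l+1}-z^T_l=\log(b^T_{ll}/b^T_{l,l+1})\ge\frac14\log T$. Therefore
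$$\|z^T\|_1\ge\sum_{j\le k/2}\big(z^T_{j+k/2}-z^T_j\big)\ge\frac{k^2}{16}\log T.$$
Comparing the two bounds proves the claim. ∎

### D.5 Proof of Theorem 6

Suppose that some equilibrium bids are positive on all tight pairs. By (13), their divergence from $b^t$ stays bounded. So there is $c>0$ such that $b^t_{ij}\ge c$ for all $t$ and all tight pairs.

Let $V_t$ be the minimum of $D(b^\circ\|b^t)$ over equilibrium bids $b^\circ$. Since $D(u\|y)\le(u-y)^2/y$ for scalars,
$$V_t\le\nu(b^t)+d(b^t)^2/c.$$
We have $\nu(b^t)\le g(b^t)/\Delta$, and $g(b^t)$ is bounded. By Theorem 3, there is thus a constant $C$, depending on the market, with $V_t\le Cg(b^t)$. Now (13) gives
$$V_t-V_{t+1}\ge g(b^{t+1})\ge V_{t+1}/C.$$
So $V_t$ and $g(b^t)$ converge linearly to $0$. By (6) and (9), so does $e_t$.

Conversely, suppose $\sum_te_t<\infty$. Since $p^*>0$, the vector $z^t$ converges. Then
$$\exp(w_i^t)=\sum_j\frac{b^0_{ij}}{B_i}\exp(-tr_{ij}-z_j^t)$$
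is bounded above. On tight pairs, $b^t_{ij}=b^0_{ij}\exp(-z_j^t-w_i^t)$ therefore stays bounded away from $0$. As $g(b^t)\to0$, any limit point of $b^t$ is an equilibrium with positive bids on all tight pairs. Hence the market is strictly complementary. ∎
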